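\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Kh}{{\mathcal K}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\Op}{{\mathbb{O}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Cu}{\mathrm{Cu}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\diag}{diag}

\newcounter{number}[section]
\renewcommand{\thenumber}{\arabic{section}.\arabic{number}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{number}\thenumber\ }
\newcommand{\en}{\par}
\newenvironment{thms}{\noindent{\sc Theorem:} \it}{\par}
\newenvironment{props}{\noindent{\sc Proposition:} \it}{\par}
\newenvironment{lems}{\noindent{\sc Lemma:} \it}{\par}
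\newenvironment{dfs}{\noindent{\sc Definition:} \it}{\par}
\newenvironment{cors}{\noindent{\sc Corollary:} \it}{\par}
\newenvironment{qus}{\noindent{\sc Question:} }{\par}
\newenvironment{nproof}{\smallskip\noindent{\sc Proof:}}{\mbox{}\hfill
\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

\title{{\sc $\Wh$-stable ASH Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L35, 46L05}
\keywords{nuclear $C^*$-algebras, ASH algebras, traces, classification}

\setcounter{section}{-1}

\begin{abstract}
We determine which separable $C^*$-algebras become approximately subhomogeneous (ASH) when tensored with the Razak--Jacelon algebra $\Wh$: they are the nuclear ones in which every simple subquotient has a trace. Neither simplicity nor the Universal Coefficient Theorem is assumed, and the building blocks can be chosen one-dimensional. We also show that every separable nuclear $C^*$-algebra agrees with a $\Zh$-stable ASH algebra after tensoring with $\Oh_2\otimes\Kh$. Both results combine existing classification theorems with a theorem of Effros--Handelman--Shen type, proved here, which identifies the cones of traces and the ideal lattices of ASH algebras.
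\end{abstract}

\maketitle

\section{Introduction}

Approximately subhomogeneous (ASH) algebras are the standard models of the stably finite classification program. In \cite{TW}, Toms and Winter showed that the simple ASH algebras classified at the time absorb the Jiang--Su algebra $\Zh$. They argued that one should stabilise before classifying, and asked, for simple unital AH algebras, whether stabilisation produces building blocks of bounded dimension. For simple algebras this point of view has been vindicated. Their regularity conjecture is now a theorem (see \cite{EHSSTW}, \cite{Th}), and a simple, separable, unital, nuclear, finite and $\Zh$-stable $C^*$-algebra is ASH as soon as it satisfies the Universal Coefficient Theorem (UCT); see \cite{STW} for a survey. The latter statement is a $C^*$-version of Connes' theorem that injective factors are hyperfinite.

Much less is known in the presence of ideals. Here it is natural to stabilise first by an algebra with trivial $\mathrm{K}$-theory, which removes the UCT from the problem. Tensoring with the Cuntz algebra $\Oh_2$ retains only the ideals. Tensoring with the Razak--Jacelon algebra $\Wh$ (\cite{Ra}, \cite{J}), which is $\Zh$-stable by \cite{TW}, retains the ideals and the traces. Following an example of R{\o}rdam (\cite{Ror}), Kirchberg and R{\o}rdam found inductive limit decompositions for separable, nuclear, strongly purely infinite algebras which are homotopic to zero in an ideal-preserving way (\cite{KR2}). Santiago proved that $A\otimes\Wh$ is an inductive limit of one-dimensional noncommutative CW (NCCW) complexes when $A$ is a separable limit of algebras $\Ch_0(X)\otimes\M_n$ (\cite{Sa}).

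We give a complete answer for both stabilisations. Theorem \ref{main} says that, for separable $A$, the algebra $A\otimes\Wh$ is ASH if and only if $A$ is nuclear and each of its simple subquotients has a trace. In that case $A\otimes\Wh\otimes\Kh$ is a limit of one-dimensional NCCW complexes. Theorem \ref{O2} says that every separable nuclear $A$ satisfies $A\otimes\Oh_2\otimes\Kh\cong D\otimes\Oh_2\otimes\Kh$ for some $\Zh$-stable limit $D$ of such complexes.

As in the simple case, a result of this kind requires an isomorphism theorem and a supply of models. The isomorphism theorems are quoted in \ref{classification}. For $\Oh_2$ it is Kirchberg's. For $\Wh$ it was conjectured by Robert and is proved in the recent preprint \cite{O}, which we use only in Theorem \ref{main} and its consequences in \ref{examples}. Our contribution is the supply of models, Theorem \ref{range}, which determines all cones of traces and all primitive ideal spaces of separable ASH algebras. The closest earlier results are those of Elliott and Tsang on simple algebras (\cite{El}, \cite{Ts}), those of Bratteli--Elliott and Moodie--Robert on the ideals and traces of AF algebras (\cite{BE}, \cite{MR}), and Vilalta's description of the Cuntz semigroups of AI algebras (\cite{V}). Harnisch and Kirchberg (\cite{HK}) realised the primitive ideal spaces of separable nuclear algebras by Cuntz--Pimsner algebras, but these are purely infinite.

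The proof follows the scheme of Effros, Handelman and Shen (\cite{EHS}), in that we impose one inequality at a time on an inductive system. Robert's refinement theorem (\cite{Ro}) yields finitely many finite-dimensional representations which satisfy the inequality. The difficulty is that each of them is attached to an open subset of a non-Hausdorff space, and must disappear continuously at the boundary of that set without violating the inequality. We let it disappear in the presence of many copies of other representations, which are attached to sets covering that boundary. The resulting building blocks generalise those of Razak, and they contain the homotopies needed to repeat the step.

\section{Traces and real Cuntz semigroups}

This section collects what we need about the cone of traces and its dual, and establishes the decomposition lemma on which the construction rests.

\bn\label{traces}
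Inductive limits are sequential, with connecting maps that need not be unital or injective. An ASH algebra is an inductive limit of separable subhomogeneous algebras. A subquotient of $A$ is a non-zero algebra $I/J$, where $J\subseteq I$ are closed ideals of $A$. We say that a simple $C^*$-algebra \emph{has a trace} if it admits a non-zero, densely finite, lower semicontinuous trace.

Let $\T(A)$ be the cone of all lower semicontinuous traces $A_+\to[0,\infty]$. By Section 3 of \cite{ERS}, it is a compact Hausdorff topological cone in which $\tau_i\to\tau$ if and only if
\begin{equation}\label{top}
\limsup_i\tau_i((c-\epsilon)_+)\leq\tau(c)\leq\liminf_i\tau_i(c)\qquad(c\in A_+,\ \epsilon>0),
\end{equation}
and the functor $\T$ takes inductive limits to projective limits. Write $c\leq_{\T}d$ if $\tau(c)\leq\tau(d)$ for all $\tau\in\T(A)$. If $c,d\geq0$ and $\|c-d\|<\epsilon$, then $(c-\epsilon)_+=x^*dx$ for a contraction $x$ (Lemma 2.2 of \cite{KR1}), and so $(c-\epsilon)_+\leq_{\T}d$.
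\en

\bn\label{real}
Recall from \cite{CEI} that a $\Cu$-semigroup is a positively ordered abelian monoid $S$ in which increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition respects suprema and $\ll$. Here $x\ll y$ means that every increasing sequence with supremum at least $y$ has a term which dominates $x$. We call $S$ a \emph{real $\Cu$-semigroup} if, in addition, the following hold:
\begin{itemize}
\item there is a countable $S_0\subseteq S$ such that $x'\ll x$ implies $x'\ll y\ll x$ for some $y\in S_0$;
\item (O5) if $x'\ll x\leq y$, then $x'+h\leq y\leq x+h$ for some $h$;
\item (O6) if $x'\ll x\leq y+z$, then $x'\leq y'+z'$ for some $y'\leq x,y$ and $z'\leq x,z$;
\item there is a multiplication $(0,\infty]\times S\to S$ with $1x=x$ which preserves addition, order and increasing suprema in each variable.
\end{itemize}
We put $0x=0$, and write $x\propto y$ if $x\leq ny$ for some $n\in\N$. The cone $\F(S)$ consists of the \emph{functionals}, i.e., the maps $S\to[0,\infty]$ preserving zero, addition, order and increasing suprema. It is compact and Hausdorff, with $\lambda_i\to\lambda$ if and only if $\limsup\lambda_i(x')\leq\lambda(x)\leq\liminf\lambda_i(x)$ whenever $x'\ll x$. We use three facts from \cite{Ro}.

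(a) In a real $\Cu$-semigroup, $x\leq y$ if and only if $\lambda(x)\leq\lambda(y)$ for all $\lambda\in\F(S)$ (Proposition 2.2.6). We may thus regard $S$ as a set of functions on $\F(S)$, with pointwise operations. This set depends only on the topological cone $\F(S)$ (Theorem 3.2.1). Note that multiplication by $t\in(0,\infty)$ preserves $\ll$, and that $x\ll y$ implies $x\ll\kappa y$ for some $\kappa<1$.

(b) Real $\Cu$-semigroups have refinement (Theorem 4.1.1): given finite sums with $\sum_ix_i\leq\sum_jy_j$, and $x_i'\ll x_i$, there are $u_{ij}$ with $x_i'\ll\sum_ju_{ij}\leq x_i$ and $\sum_iu_{ij}\leq y_j$.

(c) For separable $A$, the realification $\Cu(A)_{\mathbb R}$ of the Cuntz semigroup is a real $\Cu$-semigroup. It has the same cone of functionals as $\Cu(A)$, and is isomorphic to $\Cu(A\otimes\Wh)$ (Sections 3--5). If $A$ is exact, then its quasitraces are traces, and this cone is $\T(A)$ (Section 4 of \cite{ERS}).
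\en

\bn\label{support}
An ideal of a real $\Cu$-semigroup $S$ is a hereditary submonoid closed under increasing suprema. Every ideal has a largest element, and the ideals form a continuous lattice (Section 5.1 of \cite{APT}), which is distributive by (O6). It is therefore the lattice $\Op(X)$ of open subsets of a space $X$ (\cite{HL}). For $S=\Cu(A)_{\mathbb R}$ one has $X=\Prim(A)$.

Let $\supp x\subseteq X$ be the open set corresponding to the ideal generated by $x$, and let $\infty_U$ be the largest element with support $U$. Supports turn sums and suprema into unions, and $\supp x\subseteq\supp y$ if and only if $x\leq\infty y$. If $x'\ll x$, then every open cover of $\supp x$ has a finite subfamily covering $\supp x'$.

We shall treat two cases simultaneously.
\begin{enumerate}
\item[(I)] $S$ is a real $\Cu$-semigroup with \emph{weak cancellation}: $u+z\ll v+z$ implies $u\leq v$.
\item[(II)] $S=\Op(X)$ for a second countable, locally compact, sober space $X$, not necessarily Hausdorff. With union as addition and $tU=U$ for $t>0$, this is a real $\Cu$-semigroup, and $\supp U=U$.
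\end{enumerate}
\en

\bn\label{cancellation}
\begin{props}
Every simple subquotient of an ASH algebra has a trace. If $A$ is separable and every simple subquotient of $A$ has a trace, then $\Cu(A)_{\mathbb R}$ has weak cancellation.
\end{props}

\begin{nproof}
A simple subquotient $B$ of an ASH algebra is the closure of an increasing union of non-zero subhomogeneous algebras $B_m$. Fix a positive $c\in B_1$ of norm one. Using finite-dimensional representations, choose $\tau_m\in\T(B_m)$ with $\tau_m((c-1/2)_+)=1$. Taking limits along a free ultrafilter in each $\T(B_n)$, we obtain $\tau\in\T(B)$ with $\tau((c-1/2)_+)\leq1\leq\tau(c)$. This trace is non-zero, and it is densely finite because $B$ is simple.

Now let $u+z\ll v+z$ in $\Cu(A)_{\mathbb R}$. Choose $z'\ll z$ and $\kappa<1$ with $u+z\leq\kappa(v+z')$. The set $Y=\supp z\setminus\supp v$ lies in $\supp z'$. An open cover of $Y$, together with $\supp v$, covers $\supp z$, and so $Y$ is compact. Suppose that $Y$ is non-empty. As a compact $\mathrm{T}_0$-space, it has a closed point $\xi$, which is then closed in $U=\supp z\cup\supp v$. Let $I$ and $J$ be the ideals of $A$ corresponding to $U$ and $U\setminus\{\xi\}$. The algebra $I/J$ is simple. Pull back its trace to $I$ and extend by $\infty$ outside $I$. The associated functional $\lambda$ satisfies $\lambda(v)=0$, $\lambda(z)>0$ and $\lambda(z')<\infty$. This contradicts $\lambda(z')\leq\lambda(z)\leq\kappa\lambda(z')$.

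Hence $Y$ is empty, and $z'\propto v$. Any functional $\lambda$ which is finite on $v$ is therefore finite on $z'$, and $u+z'\leq v+z'$ gives $\lambda(u)\leq\lambda(v)$. By \ref{real}(a), $u\leq v$.
\end{nproof}
\en

\bn\label{smooth}
Write $x\lhd y$ if $x\ll y$ and $x\ll x+\epsilon y$ for all $\epsilon>0$. This is a variant of a relation from \cite{ERS}, and the averaging argument below is taken from Section 3.1 of \cite{Ro}.

\smallskip
\begin{lems}
Let $x\ll y$ in a real $\Cu$-semigroup. Then $x\ll r\lhd y$ for some $r$. Moreover, there are $u_q$, $q\in\Q\cap(0,1)$, with $x\leq u_q\lhd u_{q'}\leq y$ whenever $q<q'$.
\end{lems}

\begin{nproof}
By repeated interpolation, any countable totally ordered set indexes a $\ll$-increasing family between $x$ and $y$. Choose $x_t$, for dyadic $t\in[0,1]$, with $x\ll x_s\ll x_t\ll y$ for $s<t$. The elements $l_n=2^{-n}\sum_{k=0}^{2^n-1}x_{k/2^n}$ increase, and their supremum $r$ satisfies $x_0\leq r\leq x_1$. For each $n$,
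\[
r\leq2^{-n}\sum_{k=1}^{2^n}x_{k/2^n}\ll2^{-n}\Big(\sum_{k=2}^{2^n}x_{k/2^n}+y\Big)\leq r+2^{1-n}y.
\]
This proves the first claim. For the second, choose $x_q'$ and $y_q'$ between $x$ and $y$ with $x_q'\ll y_q'\ll x_{q'}'$ for $q<q'$, and then $u_q$ with $x_q'\ll u_q\lhd y_q'$.
\end{nproof}
\en

\bn\label{decomposition}
\begin{lems}
Let $S$ be as in {\rm(I)} or {\rm(II)}. Let $s_n'\ll s_n$ for $1\leq n\leq N$, and let $\alpha,\beta\in[0,\infty)^N$ satisfy $\sum_n\alpha_ns_n\ll\sum_n\beta_ns_n$. Then there are finitely many elements $d_p\in S$, non-zero vectors $v^p\in\{0,1,2,\ldots\}^N$, and a constant $\kappa\in(0,\infty)$ such that
\[
s_n'\ll\sum_pv_n^pd_p\leq s_n\quad\text{and}\quad\langle\alpha,v^p\rangle\leq\kappa\langle\beta,v^p\rangle
\]
for all $n$ and $p$. In case {\rm(I)} one may take $\kappa<1$.
\end{lems}

\begin{nproof}
Let $e_1,\ldots,e_N$ be the standard basis. In case (II), take as pairs $(d_p,v^p)$ all $(s_n,e_n)$ with $\alpha_n=0$ or $\beta_n>0$, and all $(s_i\cap s_j,e_i+e_j)$ with $\alpha_i>0=\beta_i$ and $\beta_j>0$. Then $\sum_pv^p_nd_p=s_n$. Since $\langle\beta,v^p\rangle=0$ implies $\langle\alpha,v^p\rangle=0$, any large $\kappa$ will do.

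In case (I), choose $0<\kappa<1$ with $\sum\alpha_ns_n\ll\kappa^3\sum\beta_ns_n$, and rational numbers $\tilde\alpha_n\in[\alpha_n,\alpha_n/\kappa]$ and $\tilde\beta_n\in[\kappa^2\beta_n,\kappa\beta_n]$. Then $\sum\tilde\alpha_ns_n\ll\sum\tilde\beta_ns_n$, and it is enough to arrange $\langle\tilde\alpha-\tilde\beta,v^p\rangle\leq0$. Let $L$ be a common denominator and put $m_n=L|\tilde\alpha_n-\tilde\beta_n|$. Below, $i$ runs over the indices with $\tilde\alpha_i>\tilde\beta_i$, and $j$ over those with $\tilde\alpha_j<\tilde\beta_j$. Weak cancellation gives $\sum_im_is_i\leq\sum_jm_js_j$. By \ref{real}(b) and Lemma \ref{smooth}, there are $r_{ij}\lhd u_{ij}$ with
\[
m_is_i'\ll\sum_jr_{ij}\leq m_is_i\quad\text{and}\quad\sum_iu_{ij}\leq m_js_j.
\]
Choose $\epsilon>0$ such that $(1+\epsilon)m_is_i'\ll\sum_jr_{ij}$ and $(1+\epsilon)s_j'\ll s_j$ for all $i$ and $j$. The element $R_j=\sum_ir_{ij}$ satisfies $R_j\ll R_j+\epsilon m_js_j$, so $R_j\leq R_j'+\epsilon m_js_j$ for some $R_j'\ll R_j$. Applying (O5) to $R_j'\ll R_j\leq m_js_j$, we find $h_j$ with
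\[
m_js_j\leq R_j+h_j\leq(1+\epsilon)m_js_j.
\]
The required pairs are
\[
\Big(\frac{r_{ij}}{(1+\epsilon)m_im_j},\ m_je_i+m_ie_j\Big)\quad\text{and}\quad\Big(\frac{h_j}{(1+\epsilon)m_j},\ e_j\Big),
\]
together with $(s_n,e_n)$ for those $n$ with $m_n=0$.
\end{nproof}
\en

\section{Building blocks}

We now introduce the subhomogeneous algebras used in the construction, and equip them with traces taking values in a fixed real $\Cu$-semigroup $S$. The space $X$ is that of \ref{support}.

\bn\label{blocks}
A \emph{representation} of $D$ will be a possibly degenerate $*$-homomorphism $D\to\M_k$, and $\Tr$ denotes the unnormalised trace. Two representations are equivalent if they are unitarily equivalent after adding zero summands. A \emph{homotopy} from $\pi$ to $\pi'$ is a $*$-homomorphism $\gamma:D\to\Ch([0,1],\M_k)$ whose endpoints are equivalent to $\pi$ and $\pi'$. Homotopies can be added. Since unitary groups of matrix algebras are connected, they can also be concatenated, and their endpoints can be prescribed exactly after enlarging $k$.

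A one-dimensional NCCW complex is an algebra
\[
\{(a,f)\in F\oplus\Ch([0,1],F')\mid f(0)=\iota_0(a),\ f(1)=\iota_1(a)\},
\]
where $F$ and $F'$ are finite-dimensional and $\iota_0,\iota_1:F\to F'$ are $*$-homomorphisms, not necessarily unital. We use the following special ones. Let $F=\bigoplus_p\M_{k_p}$, with coordinate representations $\pi_p$; the indices $p$ are the \emph{vertices}. For each $e$ in a finite set of \emph{edges}, fix a vertex $p(e)$, a finite direct sum $\eta_e$ of coordinate representations (possibly empty, repetitions allowed), and a sufficiently large $k_e$. The associated \emph{block} $D$ consists of all $(a,(f_e)_e)\in F\oplus\bigoplus_e\Ch([0,1],\M_{k_e})$ with
\[
f_e(0)=\diag(\pi_{p(e)}(a),\eta_e(a),0),\qquad f_e(1)=\diag(\eta_e(a),0).
\]
We regard $\pi_p$, $\eta_e$ and $f_e$ as $*$-homomorphisms on $D$. Thus $f_e$ is a homotopy from $\pi_{p(e)}\oplus\eta_e$ to $\eta_e$. Cones over matrix algebras and Razak's building blocks are examples with one vertex and one edge.

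The irreducible representations of $D$ are the $\pi_p$ and the evaluations at interior points of the edges. If $a,b\in D_+$ satisfy $\Tr\sigma(a)\leq\Tr\sigma(b)$ for all of these, then $a\leq_{\T}b$. Indeed, $a$ lies in the ideal generated by $b$. A trace which is finite at $b$ is densely finite on this ideal, and so is given there by an integral of the traces $\Tr\sigma$ (Section 8.8 of \cite{Di}).
\en

\bn\label{model}
Let $D$ be a block, and let $\pi_1,\pi_2,\ldots$ be representations of $D$, of which the first $l$ are the vertex representations. Given $s_n\in S$, put
\begin{equation}\label{theta}
\theta(c)=\sum_n\Tr(\pi_n(c))\,s_n\in S\qquad(c\in D_+).
\end{equation}
Then $\lambda\circ\theta\in\T(D)$ for every $\lambda\in\F(S)$. A $*$-homomorphism $\gamma$ on $D$ is \emph{visible} on an open set $U\subseteq X$ if $U\subseteq\supp\theta(c)$ for all $c\in D_+$ with $\gamma(c)\neq0$. This property passes to direct sums, subrepresentations and concatenations of homotopies.

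Suppose that elements $s_h^0\ll s_h$, $h\leq l$, are also given. A representation $\pi$ is \emph{contractible near} $\xi\in X$ if there is a homotopy from $\pi\oplus\eta$ to $\eta$ which is visible on a neighbourhood of $\xi$, where $\eta$ is a finite (possibly empty) direct sum of vertex representations $\pi_h$ with $\xi\in\supp s_h^0$. This property is preserved by finite direct sums, and by homotopies which are visible near $\xi$.

\smallskip
\begin{dfs}
The pair $(D,\theta)$, with the data above, is a model if
\begin{enumerate}
\item[(M1)] $\theta((c-\epsilon)_+)\ll\theta(c)$ for all $c\in D_+$ and $\epsilon>0$, and
\item[(M2)] for every $n$, $\pi_n$ is contractible near every point of $\supp s_n$.
\end{enumerate}
\end{dfs}

\smallskip
Finite direct sums and positive scalar multiples of models are models.
\en

\bn\label{construction}
\begin{props}
Let $D$ be a block. Let there be elements $d_p'\ll d_p$ of $S$ for each vertex $p$, and an open set $U_e\subseteq X$ for each edge $e$, such that
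\[
\supp d_p\subseteq\bigcup_{p(e)=p}U_e,\qquad\text{and}\qquad U_e\subseteq\supp d_h'\ \text{ if $\pi_h$ occurs in $\eta_e$.}
\]
Then there are $w_e\ll\infty_{U_e}$ such that, for every $\delta>0$, some model $(D,\theta)$ satisfies
\[
\sum_p\Tr(\pi_p(c))\,d_p'\leq\theta(c)\leq\sum_p\Tr(\pi_p(c))\,d_p+\delta\sum_e\|f_e(c)\|\,w_e\qquad(c\in D_+).
\]
\end{props}

\begin{nproof}
Choose $d_p'\ll r_p\lhd y_p\ll d_p$. As $d_p\leq\sum_{p(e)=p}\infty_{U_e}$, there are $z_e\ll w_e\ll\infty_{U_e}$ with $y_p\leq\sum_{p(e)=p}z_e$. Put $Q=\Q\cap(0,1)$. By Lemma \ref{smooth} there are $u_{e,q}$, $q\in Q$, with
\[
z_e\leq u_{e,q}\lhd u_{e,q'}\leq w_e\qquad(q<q').
\]
Given $\delta$, choose numbers $t_q>0$ with $k_e\sum_qt_q\leq\delta$ for all $e$, and define
\[
\theta(c)=\sum_p\Tr(\pi_p(c))\,r_p+\sum_e\sum_{q\in Q}\Tr(f_e(c)(q))\,t_qu_{e,q}.
\]
This has the form (\ref{theta}) and obeys the stated bounds. We take $s_h^0=d_h'$. Continuity of the function $f_e(c)$ gives two facts for $c\in D_+$:
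\begin{enumerate}
\item[(a)] if $f_e(c)\neq0$, then $z_e\propto\theta(c)$;
\item[(b)] if $q\in Q$ and $f_e(c)$ is not identically zero on $[q,1]$, then $u_{e,q}\lhd u_{e,q'}\propto\theta(c)$ for some $q'>q$.
\end{enumerate}

We first check (M2). If $\xi\in\supp r_p$, then $\xi\in\supp z_e$ for an edge with $p(e)=p$. By (a), the homotopy $f_e$ is visible on $\supp z_e$. Every $\pi_h$ occurring in $\eta_e$ satisfies $\xi\in U_e\subseteq\supp d_h'$. Hence $\pi_p$ is contractible near $\xi$. Next let $\xi\in\supp u_{e,q}$. By (b), the restriction of $f_e$ to $[q,1]$ is a homotopy from evaluation at $q$ to $\eta_e$ which is visible near $\xi$. Each summand $\pi_h$ of $\eta_e$ has $\xi\in U_e\subseteq\supp r_h$, so is contractible near $\xi$ by the first case. The same therefore holds for evaluation at $q$.

For (M1) we may assume that $0<\epsilon<\|c\|$. Put $c'=(c-\epsilon)_+$, so that $c'\leq\kappa c$ with $\kappa=1-\epsilon/\|c\|$. Choose $\mu>0$ with $\kappa(1+\mu)+\mu\leq1$. We estimate separately a tail and a finite part of the series $\theta(c')$.

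Let $e$ be an edge with $f_e(c')\neq0$, and let $t$ be the largest point of $[0,1]$ with $\|f_e(c)(t)\|\geq\epsilon$. If $t<1$, pick $q\in Q$ with $q>t$ and $f_e(c)(q)\neq0$, and put $g_e=u_{e,q}$. Then $g_e\ll\infty\theta(c)$ by (b). If $t=1$, put $g_e=w_e$. In this case $\pi_h(c)\neq0$ for some $\pi_h$ occurring in $\eta_e$, and again $g_e\ll\infty d_h'\leq\infty\theta(c)$. In both cases $u_{e,q'}\leq g_e$ whenever $f_e(c')(q')\neq0$. Since $(t_q)$ is summable, we obtain, in the notation of (\ref{theta}), an $N$ with
\[
\sum_{n>N}\Tr(\pi_n(c'))\,s_n\ll\mu\,\theta(c).
\]

If $\pi_n(c)\neq0$, then $s_n\ll s_n+\nu\theta(c)$ for every $\nu>0$. For an evaluation on an edge, this follows from (b). For a vertex $p$, we have $f_e(c)(0)\neq0$ whenever $p(e)=p$, and so $r_p\lhd y_p\propto\theta(c)$ by (a). Consequently,
\[
\sum_{n\leq N}\Tr(\pi_n(c'))\,s_n\leq\kappa\sum_{n\leq N}\Tr(\pi_n(c))\,s_n\ll\kappa(1+\mu)\,\theta(c).
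\]
Adding the two estimates gives $\theta(c')\ll\theta(c)$.
\end{nproof}
\en

\bn\label{cone}
\begin{cors}
Given $x'\ll x$ in $S$, there are a model $(D,\theta)$, an element $c\in D_+$ and a rational $\epsilon>0$ such that $x'\ll\theta((c-\epsilon)_+)$ and $\theta(c)\leq x$.
\end{cors}

\begin{nproof}
Apply Proposition \ref{construction} to $D=\Ch_0([0,1))$, with $x'\ll d'\ll d\ll x$ and $U=\supp x$. For $c(t)=1-t$ we get $d'\leq\theta(c)\leq d+\delta w$. Since $w\propto x$, the right-hand side is at most $x$ for small $\delta$. Finally, $\theta(c)=\sup_k\theta((c-1/k)_+)$.
\end{nproof}
\en

\section{The range of the invariant}

In this section $S$ is as in (I) or (II) of \ref{support}. We show that an inequality which holds for $\theta$ can be made to hold for all traces by passing to a new model, and then iterate.

\bn\label{step}
\begin{props}
Let $(D,\theta)$ be a model, let $\mathcal F\subseteq D_+$ be finite, and let $x_c\ll\theta(c)$ for $c\in\mathcal F$. Let $a,b\in D_+$ satisfy $\theta(a)\ll\theta(b)$. Then there are a model $(D',\theta')$, a $*$-homomorphism $\phi:D\to D'$ and a constant $C\in(0,\infty)$ such that
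\[
x_c\ll\theta'(\phi(c))\leq\theta(c)\quad(c\in\mathcal F)\qquad\text{and}\qquad\phi(a)\leq_{\T}C\phi(b).
\]
In case {\rm(I)} one may take $C=1$.
\end{props}

\begin{nproof}
\emph{The vertices.} We use the notation of \ref{model}, and put $\alpha_n=\Tr\pi_n(a)$ and $\beta_n=\Tr\pi_n(b)$. Choose $\epsilon>0$ with $(1+\epsilon)x_c\ll\theta(c)$ for $c\in\mathcal F$. Then choose $N\geq l$ and $s_n'\ll s_n$, $n\leq N$, such that $s_h^0\leq s_h'$ for $h\leq l$, and
\begin{equation}\label{choice}
\theta(a)\ll\sum_{n\leq N}\beta_ns_n',\qquad(1+\epsilon)x_c\ll\sum_{n\leq N}\Tr(\pi_n(c))\,s_n'\quad(c\in\mathcal F).
\end{equation}
Since $\sum_{n\leq N}\alpha_ns_n\leq\theta(a)$, Lemma \ref{decomposition} applies and provides $d_p$, $v^p$ and $\kappa$. Let $C=1$ in case (I) and $C=\kappa+1$ in case (II). Choose $d_p'\ll d_p''\ll d_p$ with $s_n'\leq\sum_pv_n^pd_p'$ for all $n\leq N$.

Let $\rho_p$ be the direct sum, over $n\leq N$, of $v_n^p$ copies of $\pi_n$. Then
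\begin{equation}\label{vertex}
\Tr\rho_p(a)\leq\kappa\Tr\rho_p(b),
\end{equation}
and for all $c\in D_+$ we have
\begin{equation}\label{sandwich}
\sum_{n\leq N}\Tr(\pi_n(c))\,s_n'\leq\sum_p\Tr(\rho_p(c))\,d_p'\leq\sum_p\Tr(\rho_p(c))\,d_p\leq\theta(c).
\end{equation}
The last inequality shows that $\rho_p$ is visible on $\supp d_p$.

\smallskip
\emph{The edges.} Fix $p$ and $\xi\in\supp d_p$. We claim that there are an open neighbourhood $U$ of $\xi$, a finite direct sum $\zeta$ of representations $\rho_q$ with $U\subseteq\supp d_q'$, and a homotopy $\gamma$ from $\rho_p\oplus\zeta$ to $\zeta$ which is visible on $U$ and satisfies
\begin{equation}\label{edge}
\Tr(\gamma(a)(t))\leq C\Tr(\gamma(b)(t))\qquad(0\leq t\leq1).
\end{equation}

If $v_n^p>0$, then $\xi\in\supp s_n$. By (M2), $\rho_p$ is therefore contractible near $\xi$. Take a homotopy from $\rho_p\oplus\eta$ to $\eta$ as in \ref{model}. Each summand $\pi_h$ of $\eta$ has $\xi\in\supp s_h^0\subseteq\supp s_h'$, so there is $q$ with $v_h^q>0$ and $\xi\in\supp d_q'$. Let $\zeta$ be the direct sum of these $\rho_q$, one for each summand of $\eta$. Then $\zeta$ is equivalent to $\eta\oplus\eta'$, where $\eta'$ is visible near $\xi$. Adding the constant homotopy $\eta'$, we obtain a homotopy $\gamma$ from $\rho_p\oplus\zeta$ to $\zeta$ which is visible near $\xi$.

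If $\gamma(a)=0$, then (\ref{edge}) holds. Otherwise $\xi\in\supp\theta(a)$ by visibility. By (\ref{choice}) and (\ref{sandwich}), there is then an index $q$ with $\rho_q(b)\neq0$ and $\xi\in\supp d_q'$. Choose $K\in\N$ with
\[
K(C-\kappa)\Tr\rho_q(b)\geq\max_t\Tr(\gamma(a)(t)),
\]
and add $K$ copies of $\rho_q$ to both $\gamma$ and $\zeta$. The new homotopy is still visible near $\xi$, and it satisfies (\ref{edge}) because of (\ref{vertex}). Any sufficiently small $U$ now proves the claim.

\smallskip
\emph{The new model.} For each $p$, finitely many of the sets $U$ cover $\supp d_p''$. Index the corresponding triples $(U_e,\zeta_e,\gamma_e)$ by edges $e$ with $p(e)=p$. Let $D'$ be the block with these vertices and edges in which the vertex algebra at $p$ is the codomain of $\rho_p$, and in which $\eta_e$ contains the vertex $q$ as often as $\rho_q$ was used in $\zeta_e$. After the endpoints of the $\gamma_e$ are adjusted as in \ref{blocks}, the formula $\phi=((\rho_p)_p,(\gamma_e)_e)$ defines a $*$-homomorphism $D\to D'$. By (\ref{vertex}), (\ref{edge}) and the last paragraph of \ref{blocks}, $\phi(a)\leq_{\T}C\phi(b)$.

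Apply Proposition \ref{construction} to $D'$, the elements $d_p'\ll d_p''$ and the sets $U_e$. By (\ref{choice}) and (\ref{sandwich}), we get for each $\delta>0$ a model $(D',\theta'')$ with
\[
(1+\epsilon)x_c\ll\theta''(\phi(c))\leq\theta(c)+\delta\sum_e\|\gamma_e(c)\|\,w_e\qquad(c\in\mathcal F).
\]
If $\gamma_e(c)\neq0$, then $w_e\ll\infty_{U_e}\leq\infty\theta(c)$ by visibility, and so $w_e\propto\theta(c)$. As $\mathcal F$ is finite and the $w_e$ do not depend on $\delta$, the right-hand side is at most $(1+\epsilon)\theta(c)$ for small $\delta$. Put $\theta'=\theta''/(1+\epsilon)$.
\end{nproof}
\en

\bn\label{range}
\begin{thms}
\begin{enumerate}
\item[(I)] For every real $\Cu$-semigroup $S$ with weak cancellation, there is a $\Zh$-stable inductive limit $D$ of one-dimensional NCCW complexes such that $\T(D)\cong\F(S)$ as topological cones.
\item[(II)] For every second countable, locally compact, sober space $X$, there is such a limit $D$ with $\Prim(D)\cong X$.
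\end{enumerate}
\end{thms}

\begin{nproof}
In case (II) put $S=\Op(X)$. Tensoring with the universal UHF algebra changes neither invariant and preserves the class of limits in question. It also produces an approximately divisible algebra, which is $\Zh$-stable by Theorem 2.3 of \cite{TW}. We may therefore ignore $\Zh$-stability.

\smallskip
\emph{Step 1: the inductive system.} We construct models $(D_m,\theta_m)$, maps $\phi_m:D_m\to D_{m+1}$, and countable dense sets $G_m\subseteq(D_m)_+$. These sets are closed under $c\mapsto(c-\epsilon)_+$ for rational $\epsilon>0$, and $\phi_m(G_m)\subseteq G_{m+1}$. Let $G$ be their union. We suppress the connecting maps, so that $\theta_m(c)$ is defined for $c\in G$ and all large $m$. With $D=\lim D_m$, we shall arrange the following.
\begin{enumerate}
\item[(i)] For $x'\ll x$ in $S$, there are $c\in G$ and a rational $\epsilon>0$ such that $x'\leq\theta_m((c-\epsilon)_+)$ and $\theta_m(c)\leq x$ for all large $m$.
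\item[(ii)] For $c\in G$ and rational $\epsilon>0$, there is $x\in S$ such that $\theta_m((c-\epsilon)_+)\leq x\ll\theta_m(c)$ for all large $m$.
\item[(iii)] If $a,b\in G$ and $\theta_m(a)\ll\theta_m(b)$ for all large $m$, then $a\leq_{\T}Cb$ in $D$ for some $C\in(0,\infty)$, with $C=1$ in case (I).
\end{enumerate}
It suffices to treat (i) for $x',x\in S_0$, so there are countably many tasks. By a diagonal enumeration, we consider one task at each stage, and each task infinitely often.

Along the way we keep a growing finite list of pairs $(x,c)$ with $x\ll\theta_m(c)$. For a task (i), we add the model of Corollary \ref{cone} as a direct summand, and put $(x',(c-\epsilon)_+)$ and $(0,c)$ on the list. For a task (ii), we keep the model and put $(\theta_m((c-\epsilon)_+),c)$ and $(0,(c-\epsilon)_+)$ on the list, as (M1) allows. For a task (iii), we do nothing unless $\theta_m(a)\ll\theta_m(b)$. In that case we apply Proposition \ref{step}, with $\mathcal F$ the set of listed elements $c$, and with $x_c\ll\theta_m(c)$ dominating every $x$ listed with $c$. Once $(x,c)$ is on the list, the sequence $\theta_m(c)$ is decreasing and satisfies $x\ll\theta_m(c)$. This gives (i)--(iii).

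\smallskip
\emph{Step 2: a continuous injection $\Phi:\F(S)\to\T(D)$.} Fix a free ultrafilter on $\N$. For $\lambda\in\F(S)$ and each $n$, take the limit along it of the traces induced on $D_n$ by $\lambda\circ\theta_m$. These limits are compatible, and so define $\Phi(\lambda)\in\T(D)$. The map $\Phi$ is linear. For $c\in D_+$, let $\hat c$ be the function $\lambda\mapsto\Phi(\lambda)(c)$. For $c\in G$, (\ref{top}) shows that $\hat c\leq x$ if $\theta_m(c)\leq x$ for large $m$, and that $x\leq\hat c$ if $x\leq\theta_m((c-\epsilon)_+)$ for large $m$. In particular, (i) yields
\begin{equation}\label{dense}
\text{if $x'\ll x$, then $x'\leq\hat c\leq x$ for some $c\in D_+$.}
\end{equation}

Now let $c\in D_+$ and $\epsilon>0$ be arbitrary. Choose a rational $0<\delta\leq\epsilon/5$ and $c_0\in G$ with $\|c-c_0\|<\delta$, and put $c_j=(c_0-j\delta)_+$. Then $(c-\epsilon)_+\leq_{\T}c_4$ and $c_2\leq c_1\leq_{\T}c$. By (ii), there are $x',x\in S$ such that
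\begin{equation}\label{finite}
\theta_m(c_4)\leq x'\ll\theta_m(c_3)\leq x\ll\theta_m(c_2)
\end{equation}
for all large $m$. It follows that
\begin{equation}\label{limit}
\widehat{(c-\epsilon)_+}\leq x'\ll x\leq\hat c.
\end{equation}
Apply this to $(c-\frac1{k+1})_+$ with $\epsilon=\frac1k-\frac1{k+1}$, for $k=1,2,\ldots$. We obtain an increasing sequence $(x_k)$ in $S$ with supremum $\hat c$, so that $\hat c\in S$. By (\ref{finite}), for each $k$ there is $b\in G$ with $b\leq_{\T}c$ and $x_k\leq\theta_m(b)$ for all large $m$.

If $\lambda_i\to\lambda$, then (\ref{limit}) gives
\[
\limsup_i\Phi(\lambda_i)((c-\epsilon)_+)\leq\lambda(x)\leq\lambda(\hat c)\leq\liminf_i\lambda_i(\hat c).
\]
Thus $\Phi$ is continuous. It is injective by (\ref{dense}).

\smallskip
\emph{Step 3: comparison.} Let $c,d\in D_+$ satisfy $\hat c\leq\hat d$, and let $\epsilon>0$. Take $c_4$, $x'$ and $x$ as in Step 2, so that $x'\ll\hat d$. By Step 2 applied to $d$, there is $b\in G$ with $b\leq_{\T}d$ and $x'\ll\theta_m(b)$ for all large $m$. By (\ref{finite}) and (iii),
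\begin{equation}\label{compare}
(c-\epsilon)_+\leq_{\T}c_4\leq_{\T}Cb\leq_{\T}Cd.
\end{equation}
In case (I) we conclude that $c\leq_{\T}d$. In case (II), evaluate (\ref{compare}) at the trace which is zero on the ideal generated by $d$ and infinite elsewhere. This shows that $c$ belongs to that ideal.

\smallskip
\emph{Step 4: case} (I). Given $\tau\in\T(D)$, put
\[
\lambda(x)=\sup\{\tau(c)\mid c\in D_+,\ \hat c\ll x\}.
\]
This map preserves order and increasing suprema, it is superadditive, and $\lambda(0)=0$ by Step 3. If $\hat c\ll x+y$, then (\ref{dense}) provides $d_1,d_2$ with $\hat d_1\ll x$, $\hat d_2\ll y$ and $\hat c\leq\hat d_1+\hat d_2$. By Step 3, $\tau(c)\leq\tau(d_1+d_2)\leq\lambda(x)+\lambda(y)$. Hence $\lambda\in\F(S)$. Step 3 also gives $\lambda(\hat c)\leq\tau(c)$, while (\ref{limit}) gives $\tau((c-\epsilon)_+)\leq\lambda(\hat c)$ for all $\epsilon>0$. So $\Phi(\lambda)=\tau$. Thus $\Phi$ is a continuous linear bijection between compact Hausdorff cones, and hence an isomorphism.

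\smallskip
\emph{Step 5: case} (II). For $U\in\Op(X)$, let $\lambda_U$ be the functional which is zero on the open subsets of $U$ and infinite otherwise. The kernel of $\Phi(\lambda_U)$ is a closed ideal $I_U$ with positive part $\{c\mid\hat c\subseteq U\}$. By (\ref{dense}), $I_U\subseteq I_V$ if and only if $U\subseteq V$. If $I$ is any ideal of $D$, and $d$ is strictly positive in $I$, then $I=I_{\hat d}$ by Step 3. The sober spaces $X$ and $\Prim(D)$ therefore have isomorphic lattices of open sets, and so are homeomorphic.
\end{nproof}
\en

\bn\label{EHS}
The hypotheses of Theorem \ref{range} are also necessary.

\smallskip
\begin{cors}
An ordered monoid is isomorphic to $\Cu(D\otimes\Wh)$ for an ASH algebra $D$ if and only if it is a real $\Cu$-semigroup with weak cancellation. A space is the primitive ideal space of a $\Zh$-stable ASH algebra if and only if it is second countable, locally compact and sober.
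\end{cors}

\begin{nproof}
The first statement follows from Theorem \ref{range}, Proposition \ref{cancellation} and \ref{real}(a),(c). For the second, recall that the primitive ideal space of any separable $C^*$-algebra has the three listed properties (see \cite{HK}).
\end{nproof}
\en

\section{ASH algebras}

\bn\label{classification}
The algebra $\Wh$ is a simple inductive limit of Razak's building blocks, with a unique trace up to scaling and with trivial $\mathrm{K}$-theory (\cite{J}). To pass from models to structure theorems we need two classification results.

\smallskip
\begin{thms} {\rm(Kirchberg \cite{K}; see also Gabe \cite{Ga})}
If $A$ and $B$ are separable and nuclear, and $\Prim(A)\cong\Prim(B)$, then $A\otimes\Oh_2\otimes\Kh\cong B\otimes\Oh_2\otimes\Kh$.
\end{thms}

\smallskip
\begin{thms} {\rm(OpenAI \cite{O})}
If $A$ and $B$ are separable and nuclear, and $\T(A)\cong\T(B)$ as topological cones, then $A\otimes\Wh\otimes\Kh\cong B\otimes\Wh\otimes\Kh$.
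\end{thms}
\en

\bn\label{reduction}
Tensoring our models with $\Wh$ produces two-dimensional building blocks. We remove the two-cells by the familiar device of cutting holes in the spectrum of a normal element; compare \cite{FR}, \cite{ELP} and \cite{Sa}.

\smallskip
\begin{props}
If $D$ is an inductive limit of one-dimensional NCCW complexes, then so is $B=D\otimes\Wh\otimes\Kh$.
\end{props}

\begin{nproof}
By \cite{Sa}, the tensor product of $\Wh$ with an inductive limit of separable type I algebras has stable rank one. Every hereditary subalgebra $B_0$ of $B$ therefore has stable rank one. It is stably isomorphic to an ideal $I\otimes\Wh\otimes\Kh$, so $\mathrm{K}_0(B_0)=0$.

We first show that every finite subset of $B$ is approximately contained in the image of a one-dimensional NCCW complex. We may assume that the subset is $\psi(\mathcal F)$, where $\psi:E=E'\otimes E''\to B$ is a $*$-homomorphism, $E'$ and $E''$ are one-dimensional NCCW complexes, and $\mathcal F\subseteq E$ is finite. Each product $\Delta$ of an edge of $E'$ and an edge of $E''$ comes with a restriction map $E\to\Ch(\Delta,\M_k)$ and an ideal $J_\Delta=\Ch_0(\mathrm{int}\,\Delta,\M_k)$ of $E$. Subdivide the edges so that each $f\in\mathcal F$ varies by less than a given $\epsilon$ on each $\Delta$. The quotient $E/\bigoplus_\Delta J_\Delta$ is the one-skeleton of the product, and is a one-dimensional NCCW complex.

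Fix $\Delta$ and identify it with the closed unit disc. The hereditary subalgebra generated by $\psi(J_\Delta)$ has the form $\M_k(B_0)$, in such a way that $\psi|_{J_\Delta}$ is the amplification of a non-degenerate map $\Ch_0(\mathrm{int}\,\Delta)\to B_0$. Extend this map to multipliers, and let $z_\Delta\in\mathcal M(B_0)$ be the image of the coordinate function. It is normal, and unitary modulo $B_0$. In the extension $C^*(1,z_\Delta)+B_0$, both the ideal $B_0$ and the quotient have stable rank one, and the index map vanishes. Unitaries therefore lift (Proposition 4 of \cite{LR}), and there is a unitary $u_\Delta\in z_\Delta+B_0$.

Let $P_\Delta\in B^{**}$ be the support projection of $\psi(J_\Delta)$. These projections are mutually orthogonal and commute with $\psi(E)$, and $P_\Delta\psi(f)=f|_\Delta(z_\Delta)$. Define a $*$-homomorphism by
\[
\psi'(f)=\Big(1-\sum_\Delta P_\Delta\Big)\psi(f)+\sum_\Delta f|_{\partial\Delta}(u_\Delta).
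\]
It takes values in $B$, since each $f|_{\partial\Delta}(u_\Delta)-f|_\Delta(z_\Delta)$ lies in the corresponding $\M_k(B_0)$. It annihilates every $J_\Delta$, and $\|\psi'(f)-\psi(f)\|\leq2\epsilon$ for $f\in\mathcal F$. This proves the assertion.

It remains to form an inductive system. One-dimensional NCCW complexes are semiprojective (\cite{ELP}). By the assertion, a map $\psi_i:E_i\to B$ from such a complex can thus be approximated by a map into a subalgebra $B'\subseteq B$ which is a quotient of such a complex, and which almost contains any given finite set. A closed subset of an edge is a decreasing intersection of finite unions of intervals. Hence $B'$ is a limit of one-dimensional NCCW complexes with surjective connecting maps. Lifting to a sufficiently late stage $E_{i+1}$, we get $\chi_i:E_i\to E_{i+1}$ and $\psi_{i+1}:E_{i+1}\to B$, with image $B'$, such that
\[
\|\psi_{i+1}(\chi_i(f))-\psi_i(f)\|<2^{-i}\quad\text{and}\quad\|\chi_i(f)\|<\|\psi_i(f)\|+2^{-i}
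\]
on any prescribed finite subset of $E_i$. Choose these subsets so that they are mapped into one another and are eventually dense, both in the system and, via the $\psi_i$, in $B$. By the first estimate, the $\psi_i$ converge to a surjection $\lim(E_i,\chi_i)\to B$. By the second, it is isometric.
\end{nproof}
\en

\bn\label{main}
\begin{thms}
For a separable $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is nuclear, and every simple subquotient of $A$ has a trace;
\item $A\otimes\Wh\otimes\Kh$ is an inductive limit of one-dimensional NCCW complexes;
\item $A\otimes\Wh$ is an ASH algebra.
\end{enumerate}
\end{thms}

\begin{nproof}
$(1)\Rightarrow(2)$. By \ref{real}(c) and Proposition \ref{cancellation}, $S=\Cu(A)_{\mathbb R}$ is a real $\Cu$-semigroup with weak cancellation, and $\F(S)\cong\T(A)$. Theorem \ref{range} provides a limit $D$ of one-dimensional NCCW complexes with $\T(D)\cong\T(A)$. The second theorem of \ref{classification} gives $A\otimes\Wh\otimes\Kh\cong D\otimes\Wh\otimes\Kh$, and Proposition \ref{reduction} applies.

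$(2)\Rightarrow(3)$. The algebra $B=A\otimes\Wh\otimes\Kh$ has stable rank one, and is the closure of an increasing union of subhomogeneous algebras $B_n$. Write $A\otimes\Wh\cong\overline{hBh}$ with $h\in B_+$. After passing to a subsequence, choose $h_n\in(B_n)_+$ with $\|h-h_n\|<2^{-n-2}$, and put $b_n=(h_n-2^{-n})_+$. Then $\|h_n-b_{n+1}\|<2^{-n}$. By \ref{traces}, $b_n=x_n^*x_n$ for some $x_n\in\overline{b_{n+1}B_{n+1}}$, and $\sup_n[b_n]=[h]$ in $\Cu(B)$.

The maps $b_n^{1/2}y\mapsto x_ny$ embed the Hilbert module $\overline{b_nB}$ into $\overline{b_{n+1}B}$. The limit module has Cuntz class $[h]$, and so is isomorphic to $\overline{hB}$ by stable rank one (Theorems 1 and 3 of \cite{CEI}). Since $x_n\in B_{n+1}$, its algebra of compact operators is the inductive limit of the subhomogeneous algebras $\overline{b_nB_nb_n}$. Thus $\overline{hBh}$ is ASH.

$(3)\Rightarrow(1)$. The identity map of $A$ factors through the nuclear algebra $A\otimes\Wh$ by completely positive contractions, so $A$ is nuclear. If $B$ is a simple subquotient of $A$, then $B\otimes\Wh$ is one of $A\otimes\Wh$, and has a trace $\tau$ by Proposition \ref{cancellation}. For a non-zero positive $w$ in the Pedersen ideal of $\Wh$, the trace $b\mapsto\tau(b\otimes w)$ on $B$ is non-zero and densely finite.
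\end{nproof}
\en

\bn\label{O2}
For $\Oh_2$ no condition on subquotients is needed.

\smallskip
\begin{thms}
A separable $C^*$-algebra $A$ is nuclear if and only if
\[
A\otimes\Oh_2\otimes\Kh\cong D\otimes\Oh_2\otimes\Kh
\]
for some $\Zh$-stable inductive limit $D$ of one-dimensional NCCW complexes.
\end{thms}

\begin{nproof}
If $A$ is nuclear, apply Theorem \ref{range} to $X=\Prim(A)$, and then Kirchberg's theorem. The converse follows as in $(3)\Rightarrow(1)$ above.
\end{nproof}
\en

\bn\label{examples}
The simple subquotients of a type I algebra are elementary, so Theorem \ref{main} shows that $A\otimes\Wh$ is ASH for every separable type I algebra $A$. This includes algebras with infinite projections, such as the Toeplitz algebra. At the other extreme, we can say exactly how far the phenomenon of \cite{Ror} and \cite{KR2} extends among $\Oh_2$-stable algebras.

\smallskip
\begin{cors}
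Let $A$ be separable and nuclear. Then $A\otimes\Oh_2\otimes\Kh$ is ASH if and only if $A$ has no simple subquotient.
\end{cors}

\begin{nproof}
The simple subquotients of $A\otimes\Oh_2\otimes\Kh$ correspond to those of $A$, and none of them has a trace. Necessity thus follows from Proposition \ref{cancellation}. For sufficiency, apply Theorem \ref{main} to $A\otimes\Oh_2$, and note that $A\otimes\Oh_2\otimes\Wh\otimes\Kh\cong A\otimes\Oh_2\otimes\Kh$ by Kirchberg's theorem.
\end{nproof}
\en

\bn
Our construction does not control $\mathrm{K}$-theory, and so it leaves open the corresponding problem for $\Zh$, where the UCT is a necessary hypothesis.

\smallskip
\begin{qus}
Let $A$ be separable and nuclear. Suppose that every simple subquotient of $A$ has a trace and that every ideal of $A$ satisfies the UCT. Is $A\otimes\Zh$ locally approximated by subhomogeneous algebras?
\end{qus}
\en

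\end{document}
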